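\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ck}{\mathcal K}
\newcommand{\cu}{\mathcal U}
\newcommand{\N}{\mathbb N_0}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{The Erd\H{o}s matching problem for direct products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_1,\ldots,V_\ell$ be disjoint sets of sizes $n_1,\ldots,n_\ell$, and let
$\ck$ consist of all sets having exactly $k_i$ elements in each $V_i$. How large
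can a subhypergraph of $\ck$ be if it has no $s+1$ disjoint edges? Wang and You
showed that for $n_i\ge 4\ell^2k_i^2s$ it is best to take all edges meeting $s$
fixed vertices of one part.

We prove this, together with its rainbow version, for $n_i\ge 3(s+1)k_i$ and any
number of parts. For large $s$ we prove it in the asymptotically optimal range
$n_i\ge (s+1)((1+\varepsilon)k_i+C_\varepsilon)$. The proofs reduce the problem
to the known case of one part, by means of shifting and an isoperimetric
inequality for products of geometric distributions.
\end{abstract}

\maketitle

\section{Motivation}
\subsection{The Erd\H{o}s matching conjecture and its rainbow version}

A hypergraph is identified with its set of edges, and $\nu(F)$ is the maximal
number of pairwise disjoint edges in $F$. There are two obvious ways to force
$\nu(F)\le s$ in a hypergraph $F\subseteq\binom{[n]}{k}$. In a {\em clique} all
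edges lie in a fixed set of size $(s+1)k-1$, and in a {\em cover} all edges meet
a fixed set of size $s$. Erd\H{o}s \cite{erdos} conjectured that for
$n\ge (s+1)k$ one of the two is a largest hypergraph with $\nu\le s$. The first
range of order $sk$ was obtained by Frankl:

\begin{theorem}\cite{frankl13}\label{frankl13}
If $n\ge (2s+1)k-s$ and $F\subseteq\binom{[n]}{k}$ satisfies $\nu(F)\le s$, then
$|F|\le\binom nk-\binom{n-s}{k}$.
\end{theorem}

\begin{definition}
A {\em rainbow matching} for hypergraphs $F_0,\ldots,F_s$ is a sequence of
pairwise disjoint edges $A_0\in F_0,\ldots,A_s\in F_s$.
\end{definition}

Aharoni and Howard \cite{ah} and Huang, Loh and Sudakov \cite{hls} conjectured
that the threshold of Erd\H{o}s also guarantees a rainbow matching. Much of this
is now known. Chi, Sun and Wang \cite{csw} proved the conjecture of Erd\H{o}s for
$s\ge s_0(k)$, and a recent preprint of Ling proves both conjectures whenever
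$k+s$ is large:

\begin{theorem}\cite{ling}\label{ling}
Let $k+s$ be sufficiently large and let $n\ge (s+1)k$. If each of
$F_0,\ldots,F_s\subseteq\binom{[n]}{k}$ has more than
$$\max\left\{\binom{(s+1)k-1}{k},\ \binom nk-\binom{n-s}{k}\right\}$$
edges, then they have a rainbow matching.
\end{theorem}

\subsection{The direct product case}

\begin{notation}
Let $V_1,\ldots,V_\ell$ be disjoint sets, called {\em parts}, with $|V_i|=n_i$,
and let $s,k_1,\ldots,k_\ell$ be positive integers. The {\em direct product}
$\ck$ is the set of all $A\subseteq\bigcup_i V_i$ with $|A\cap V_i|=k_i$ for
every $i$. The {\em density} of $F\subseteq\ck$ is $d(F)=|F|/|\ck|$. We write
$$d^*=\max_{i\le\ell}\left(1-\binom{n_i-s}{k_i}\Big/\binom{n_i}{k_i}\right).$$
\end{notation}

Thus $d^*$ is the density of the largest cover whose $s$ vertices lie in a single
part. Frankl \cite{frankl96} proved that if $s=1$ and $n_i\ge 2k_i$ for all $i$,
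then no $F\subseteq\ck$ with $\nu(F)\le 1$ is denser. The problem for general $s$
was taken up by Wang and You:

\begin{theorem}\cite{wy}\label{wy}
If $n_i\ge 4\ell^2k_i^2s$ for all $i$, then every $F\subseteq\ck$ with
$\nu(F)\le s$ has $d(F)\le d^*$. If $n_i\ge 8\ell^2k_i^2(s+1)$ for all $i$, then
any $F_0,\ldots,F_s\subseteq\ck$ of density larger than $d^*$ have a rainbow
matching.
\end{theorem}

When all $k_i$ are $1$ and $s\ge 470$, the rainbow statement holds for all
$n_i\ge s+1$, by a theorem of Kiselev and Kupavskii \cite{kk}. For general $k_i$
the bounds of Theorem \ref{wy} are quadratic in $k_i$ and grow with the number of
parts, while $s+1$ disjoint edges already fit into $\ck$ when $n_i\ge (s+1)k_i$.
This leaves the following question.

\begin{question}\label{question}
Is $d^*$ the correct threshold as soon as $n_i\ge c(s+1)k_i$ for all $i$, where
$c$ is an absolute constant? If so, how small can $c$ be taken when $s$ and the
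$k_i$ are large?
\end{question}

We answer both parts.

\begin{theorem}\label{main3}
Suppose that $n_i\ge 3(s+1)k_i$ for all $i$. Then any
$F_0,\ldots,F_s\subseteq\ck$ of density larger than $d^*$ have a rainbow matching.
\end{theorem}

\begin{theorem}\label{main1}
For every $\varepsilon>0$ there exists $C=C(\varepsilon)$ such that the
conclusion of Theorem \ref{main3} holds whenever $s\ge C$ and
$n_i\ge (s+1)((1+\varepsilon)k_i+C)$ for all $i$.
\end{theorem}

Taking all the hypergraphs equal gives:

\begin{corollary}\label{nonrainbow}
Under the assumptions of either theorem, the maximal density of a hypergraph
$F\subseteq\ck$ with $\nu(F)\le s$ is exactly $d^*$.
\end{corollary}

No relation between $\ell$, $s$ and the $k_i$ is assumed. The factor
$1+\varepsilon$ cannot be replaced by a constant smaller than $1$, since if
$n_i<(s+1)k_i$ for some $i$ then $\nu(\ck)\le s$. Our theorems do not reach all
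the way down to $n_i=(s+1)k_i$, where cliques compete with covers. What remains
open is described in Section \ref{further}.

\begin{example}
The best part need not be the one with the largest ratio $k_i/n_i$. Take $s=2$,
$(n_1,k_1)=(10,1)$ and $(n_2,k_2)=(99,10)$. Then $k_2/n_2>k_1/n_1$, but the cover
in $V_1$ has density $0.2$ and the cover in $V_2$ has density less than $0.193$.
\end{example}

The plan is to replace each $F_j$ by a family of subsets of an unpartitioned
ground set, measured by the product measure with bias $1/(s+1)$. There Theorem
\ref{ling} applies. Section \ref{models} constructs the replacement, and Section
\ref{rates} supplies the inequality showing that it carries the threshold $d^*$
to the threshold for the product measure with no loss. Apart from the shifting
lemma, Theorem \ref{ling} is the only outside result that we need. Remark
\ref{withoutling} describes what follows from Theorem \ref{frankl13} alone.

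\begin{notation}\label{constants}
Throughout the paper
$$t=s+1,\qquad \lambda_0=-\ln(1-1/t),\qquad \theta=\tfrac12(1+1/t).$$
Note that $\theta\le 3/4$. The set of non-negative integers is denoted by $\N$.
\end{notation}

\section{Shifting}

For $k$-sets $A,B$ of positive integers write $B\preceq A$ if, for every $j$, the
$j$-th smallest element of $B$ is at most the $j$-th smallest element of $A$.
Identify each $V_i$ with its own copy of $[n_i]$. We call $F\subseteq\ck$
{\em shifted} if, together with an edge $A$, it contains every $B\in\ck$
satisfying $B\cap V_i\preceq A\cap V_i$ for all $i$.

Given vertices $u<v$ of the same part, the usual shifting operation replaces $v$
by $u$ in every edge that contains $v$ and not $u$, unless the resulting set is
already an edge. It keeps a hypergraph inside $\ck$ and preserves its size.
Applied simultaneously to hypergraphs with no rainbow matching, it does not
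create one \cite{ah,hls}. Repeating it for as long as anything changes gives:

\begin{lemma}\cite{ah,hls}\label{shifting}
If $F_0,\ldots,F_s\subseteq\ck$ have no rainbow matching, then there are shifted
subhypergraphs of $\ck$ of the same sizes with no rainbow matching.
\end{lemma}

For shifted hypergraphs, disjointness can be replaced by a counting condition.

\begin{observation}\label{hall}
Suppose that $A_0,\ldots,A_s\in\binom{[n]}{k}$ satisfy
\begin{equation}\label{hallcond}
\sum_{j=0}^s|A_j\cap[v]|\le v\qquad\mbox{for every }v\ge1.
\end{equation}
Then there are pairwise disjoint sets $B_j\preceq A_j$, $0\le j\le s$.
\end{observation}

\begin{proof}
List the elements of all the $A_j$, with multiplicity, as
$a_1\le\ldots\le a_{(s+1)k}$. By \eqref{hallcond} with $v=a_u$ we have
$a_u\ge u$. Replace $a_u$ by $u$, for every $u$.
\end{proof}

\section{The biased measure}

For a finite set $W$ let $\mu_p$ be the distribution of a random subset of $W$
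that contains each point with probability $p$, independently. The next lemma
comes from Theorem \ref{ling} by a standard passage to the limit (see, for
example, \cite{ds,ekl}).

\begin{lemma}\label{biased}
If $\cu_0,\ldots,\cu_s\subseteq 2^W$ and $\mu_{1/t}(\cu_j)>1-e^{-s\lambda_0}$ for
all $j$, then $\cu_0,\ldots,\cu_s$ have a rainbow matching.
\end{lemma}

\begin{proof}
By continuity there is $0<p<1/t$ such that $\mu_p(\cu_j)>1-(1-p)^s$ for all $j$.
Let $k\to\infty$ and $n=\lceil k/p\rceil$, regard $W$ as a subset of $[n]$, and
put $F_j=\{A\in\binom{[n]}{k}\mid A\cap W\in\cu_j\}$. The density of $F_j$ in
$\binom{[n]}{k}$ tends to $\mu_p(\cu_j)$. The density of a cover tends to
$1-(1-p)^s$, and that of a clique is at most $(tp)^k$, which tends to $0$. So for
large $k$ Theorem \ref{ling} gives a rainbow matching for the $F_j$. Intersect
its edges with $W$.
\end{proof}

\section{Raising two rates at different speeds}\label{rates}

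A random variable is {\em geometric with parameter $p$} if it takes the value
$j\in\N$ with probability $(1-p)p^j$. Its {\em rate} is $\lambda=-\ln(1-p)$.

Let $I$ be a finite set, partitioned into {\em fast} and {\em slow} indices.
Denote by $\pi_{\alpha,\beta}$ the distribution on $\N^I$ under which the
coordinates are independent and geometric, the fast ones with rate $\alpha$ and
the slow ones with rate $\beta$. Let $e_z$, $z\in I$, be the unit vectors.

\begin{definition}
Let $G\subseteq\N^I$ be closed downward. An index $z$ is {\em pivotal} at
$x\in G$ if $x+e_z\notin G$. We call $G$ {\em $s$-led} if at every $x\in G$ at
which some slow index is pivotal, at least $s$ fast indices are pivotal.
\end{definition}

\begin{theorem}\label{tworates}
Let $0<\alpha\le\lambda_0$ and $\beta=\alpha^\theta\lambda_0^{1-\theta}$. If $G$
is $s$-led and $\pi_{\alpha,\beta}(G)<e^{-s\alpha}$, then
$\pi_{\lambda_0,\lambda_0}(G)<e^{-s\lambda_0}$.
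\end{theorem}

Without slow indices this is an instance of a classical fact, going back to
Birnbaum, Esary and Marshall \cite{bem}: multiplying all rates by a factor larger
than $1$ multiplies $-\ln\pi(G)$ by at least that factor. Ellis, Keller and
Lifshitz \cite{ekl} used monotonicity of this kind to move Erd\H{o}s-Ko-Rado type
theorems from one bias to another. The point of Theorem \ref{tworates} is that
the slow rates are multiplied only by the $\theta$-th power of the factor.

\subsection{A single coordinate}

Write $\ln^+u=\max(\ln u,0)$, and let $0\ln 0=0$.

\begin{lemma}\label{onecoordinate}
Let $0<p\le 1/2$, $q=1-p$, $\lambda=-\ln q$ and $\pi_j=qp^j$. Suppose that
$g_0\ge g_1\ge\ldots\ge0$ and $\sum_j\pi_jg_j=1$, and put
\begin{align*}
H&=\sum_j\pi_jg_j\ln g_j, & T&=\sum_j\pi_jg_{j+1}\ln^+g_j,\\
P&=\sum_j\pi_j(g_j-g_{j+1}), & \Delta&=\sum_j\pi_jg_j(1-jq/p).
\end{align*}
Then
\begin{equation}\label{fastbound}
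H+T+\lambda P\le 2\lambda\Delta
\end{equation}
and
\begin{equation}\label{slowbound}
H+T\le (1+p)\lambda\Delta.
\end{equation}
\end{lemma}

\begin{proof}
Let $w_j=\sum_{i\ge j}\pi_ig_i$. Then $w_0=1$, and $w_{j+1}\le pw_j$ because $g$
is non-increasing. Indices with $w_j=0$ contribute to none of the sums, and we
ignore them. For the others define $v_j\in[0,1]$ and $\gamma_j$ by
$$w_{j+1}=p(1-v_j)w_j,\qquad \pi_jg_{j+1}=\gamma_jw_j.$$
Then $\pi_jg_j=w_j-w_{j+1}=(q+pv_j)w_j$. The number
$\pi_jg_{j+1}=(w_{j+1}-w_{j+2})/p$ lies between $qw_{j+1}/p$ and $w_{j+1}/p$, and
it is at most $\pi_jg_j$. Hence
\begin{equation}\label{gammarange}
q(1-v_j)\le\gamma_j\le\min(1-v_j,\ q+pv_j).
\end{equation}
Define
$$\kappa(v)=\ln(1+pv/q),\qquad D(v)=(q+pv)\kappa(v)+p(1-v)\ln(1-v).$$
We have $\ln g_j=\kappa(v_j)+\sum_{i<j}\ln(1-v_i)$. It follows that
$$H=\sum_jw_jD(v_j),\qquad T\le\sum_jw_j\gamma_j\kappa(v_j),\qquad
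P=\sum_jw_j(q+pv_j-\gamma_j).$$
Also
$$\Delta=1-\frac qp\sum_{j\ge1}w_j=\sum_j(w_j-w_{j+1}/p)=\sum_jw_jv_j.$$
So it is enough to compare the coefficients of each $w_j$. We drop the subscript.

We have $D(0)=D'(0)=0$, and $D''(v)=p/((q+pv)(1-v))$ is non-decreasing on
$[0,1)$, since $p\le q$. Therefore $D(v)/v^2$ is non-decreasing, and
\begin{equation}\label{Dbound}
D(v)\le D(1)v^2=\lambda v^2.
\end{equation}

Since $\kappa(v)\le\lambda$, the expression
$D(v)+\gamma\kappa(v)+\lambda(q+pv-\gamma)$ is non-increasing in $\gamma$. By
\eqref{gammarange}, \eqref{Dbound} and $q\kappa(v)\le pv\le\lambda v$, it is at
most
$$D(v)+q(1-v)\kappa(v)+\lambda v\le\lambda v^2+\lambda v(1-v)+\lambda v
=2\lambda v.$$
This proves \eqref{fastbound}.

The function $(q+pv)\kappa(v)$ is convex, and equals $0$ at $v=0$ and $\lambda$
at $v=1$, so it is at most $\lambda v$. Put $\rho=\gamma/(q+pv)$. By
\eqref{gammarange} we have $\rho\le1$, and
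$\rho=\gamma+p(1-v)\rho\le 1-v+p$. Hence
$$D(v)+\gamma\kappa(v)\le\lambda v(v+\rho)\le(1+p)\lambda v,$$
which proves \eqref{slowbound}.
\end{proof}

\subsection{Summing over the coordinates}

The complement of a downward closed set $G\subseteq\N^I$ has finitely many
minimal elements. So the measure of $G$ is a polynomial in the parameters of the
coordinates, and it is positive if $G\ne\emptyset$.

\begin{lemma}\label{differential}
Let $G$ be non-empty and $s$-led, and let $L=-\ln\pi_{\alpha,\beta}(G)$. For
$0<\alpha,\beta\le\lambda_0$ we have
$$\alpha\frac{\partial L}{\partial\alpha}
+\theta\beta\frac{\partial L}{\partial\beta}\ge\frac{L+\min(L,s\alpha)}{2}.$$
\end{lemma}

\begin{proof}
Write $\pi=\pi_{\alpha,\beta}$, and let $\lambda_z$ and $p_z=1-q_z$ be the rate
and the parameter of coordinate $z$. Note that $p_z\le 1/t\le 1/2$. Let $x$ be
distributed according to $\pi$ conditioned on $G$. Differentiating the logarithm
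of $q_zp_z^j$ with respect to $\lambda_z$ gives $jq_z/p_z-1$, and so
\begin{equation}\label{russo}
\frac{\partial L}{\partial\lambda_z}=\E(1-x_zq_z/p_z).
\end{equation}

Order $I$ arbitrarily, and let $x_{<z}$ be the list of coordinates preceding $z$.
Given $x_{<z}$, put
$$g_j=\frac{\pi(G\mid x_{<z},\,x_z=j)}{\pi(G\mid x_{<z})},\qquad
\psi_z=\ln g_{x_z}.$$
The sequence $g$ satisfies the assumptions of Lemma \ref{onecoordinate}. Denote
the four sums in that lemma by $H_z,T_z,P_z,\Delta_z$. They are functions of
$x_{<z}$. Given $x_{<z}$, the probability that $x_z=j$ is $q_zp_z^jg_j$, and the
probability that $x_z=j$ and $z$ is not pivotal is $q_zp_z^jg_{j+1}$. Together
with \eqref{russo} this gives
$$\E H_z=\E\psi_z,\qquad \E P_z=\Pr(z\mbox{ is pivotal}),\qquad
\E\Delta_z=\frac{\partial L}{\partial\lambda_z},$$
$$\E T_z=\E\big(\psi_z^+\cdot\mathbf 1[z\mbox{ is not pivotal}]\big),$$
where $\psi_z^+=\max(\psi_z,0)$.

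At every $x\in G$ the sum of the $\psi_z$ telescopes:
\begin{equation}\label{telescope}
L=\sum_z\psi_z.
\end{equation}
We claim that at every $x\in G$ also
\begin{equation}\label{pointwise}
\min(L,s\alpha)\le\alpha\cdot|\{z\mbox{ fast and pivotal}\}|
+\sum_{z\text{ not pivotal}}\psi_z^+.
\end{equation}
If some slow index is pivotal, then the first term on the right is at least
$s\alpha$. Otherwise all pivotal indices are fast. For a fast $z$ we have
$\psi_z\le\ln g_0\le\alpha$, because $q_zg_0\le1$. So in this case
\eqref{pointwise} follows from \eqref{telescope}.

Add \eqref{telescope} and \eqref{pointwise}, take expectations, and apply Lemma
\ref{onecoordinate}. Since $1+p_z\le2\theta$, we obtain
\begin{align*}
L+\min(L,s\alpha)
&\le\sum_{z\text{ fast}}\E(H_z+T_z+\alpha P_z)+\sum_{z\text{ slow}}\E(H_z+T_z)\\
&\le2\alpha\frac{\partial L}{\partial\alpha}
+2\theta\beta\frac{\partial L}{\partial\beta}.\qedhere
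\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{tworates}]
We may assume that $G\neq\emptyset$. Let $\tau$ run from $\ln(\alpha/\lambda_0)$
to $0$, and let $L(\tau)$ be the value of $L$ at the rates $\lambda_0e^\tau$ and
$\lambda_0e^{\theta\tau}$. This path leads from $(\alpha,\beta)$ to
$(\lambda_0,\lambda_0)$. The function $E(\tau)=L(\tau)-s\lambda_0e^\tau$ is
positive at the start. By Lemma \ref{differential}, $E'(\tau)\ge E(\tau)/2$
wherever $E(\tau)>0$. Hence $E$ stays positive, and $E(0)>0$ is the desired
conclusion.
\end{proof}

\section{Imitating a random $k$-set by independent runs}\label{models}

In this section we deal with a single part $[n]$, and assume that $n\ge tk+s$.

\subsection{Runs and profiles}

Let $A$ be a set of positive integers with infinite complement, and call the
positive integers outside $A$ its {\em holes}. The $z$-th {\em run} of $A$ is the
number of its elements that are preceded by exactly $z-1$ holes. For a sequence
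$x$ write $S_z(x)=x_1+\ldots+x_z$. The {\em profile} of $A$ is the function
$h_A(z)=S_z(x)$, where $x$ is the sequence of runs of $A$. The following facts
are immediate.

\begin{observation}\label{runs}\hfill
\begin{enumerate}
\item $h_A(z)\ge j$ if and only if $|A\cap[j+z-1]|\ge j$. In particular, for
$k$-sets, $B\preceq A$ if and only if $h_B\ge h_A$. Also
$|A\cap[v]|\le h_A(v)$.
\item Taking the first $n-k+1$ runs is a bijection from $\binom{[n]}{k}$ to the
sequences in $\N^{n-k+1}$ with sum $k$.
\item If $A$ contains each positive integer with probability $p$, independently,
then its runs are independent and geometric with parameter $p$.
\end{enumerate}
\end{observation}

\begin{notation}
We call $\alpha$ {\em admissible} for $(n,k)$ if $\alpha\le\lambda_0$ and
\begin{equation}\label{admissible}
e^{-s\alpha}\le\binom{n-s}{k}\Big/\binom nk
=\prod_{z=1}^s\left(1-\frac{k}{n-z+1}\right).
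\end{equation}
For the rest of the section fix an admissible $\alpha$, and write
$$\beta=\alpha^\theta\lambda_0^{1-\theta},\qquad a=1-e^{-\alpha},\qquad
b=1-e^{-\beta},\qquad c=\frac{n}{tk}.$$
\end{notation}

\begin{observation}\label{ab}
$a\ge k/n$ and $b\ge 1/(c^\theta t)$.
\end{observation}

\begin{proof}
The first inequality follows from \eqref{admissible}. For
$f(u)=-\ln(1-1/u)=\sum_{j\ge1}u^{-j}/j$ it says that $\alpha\ge f(ct)$. By
H\"older's inequality, $\beta\ge f(ct)^\theta f(t)^{1-\theta}\ge f(c^\theta t)$.
\end{proof}

\begin{lemma}\label{domination}
Let $s\le M\le n-k$ and $k/(n-M+1)\le b'<1$. Let $x_1,\ldots,x_M$ be independent
and geometric, with parameter $a$ for $z\le s$ and parameter $b'$ for $z>s$. Then
$x$ can be coupled with a uniformly random $A\in\binom{[n]}{k}$ so that
$h_A(z)\le S_z(x)$ for all $z\le M$.
\end{lemma}

\begin{proof}
Expose $A$ from left to right. After $j$ elements and $z-1$ holes have been seen,
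the next integer belongs to $A$ with probability
$$\eta(j,z)=\frac{k-j}{n-j-z+1},$$
which is non-increasing in $j$ and non-decreasing in $z$. For $s<z\le M$ it is at
most $b'$. For $z\le s$ and $j\ge1$ it is at most $(k-1)/(n-s)\le k/n\le a$,
because $n\ge sk$. So only the first element of $A$ needs separate treatment.

Let $\zeta_A$ and $\zeta_x$ be the indices of the first non-zero run of $A$ and
of the first non-zero coordinate of $x$, each taken to be $M+1$ if there is none
among the first $M$. The factors in \eqref{admissible} are decreasing, so the
product of the first $z\le s$ of them is at least $(1-a)^z$. Together with
$\eta(0,z)\le b'$ for $z>s$, this gives $\Pr(\zeta_A>z)\ge\Pr(\zeta_x>z)$ for all
$z$. Couple the two indices so that $\zeta_x\le\zeta_A$, and condition on them.

If $\zeta_A=M+1$ there is nothing to prove. Otherwise subtract $1$ from
$x_{\zeta_x}$, to account for the first element of $A$. By the lack of memory of
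the geometric distribution, the coordinates with $z\ge\zeta_x$ are now
independent and have their original distributions. View each of them as the
number of successes before the first failure in its own sequence of trials. By
the bounds on $\eta(j,z)$ for $j\ge1$, these trials can be coupled with the rest
of the exposure so that, for every $\zeta_A\le z\le M$, the number of further
elements of $A$ in its $z$-th run is at most the $z$-th coordinate.
\end{proof}

\subsection{Models}

\begin{definition}\label{model}
A {\em model} of $\binom{[n]}{k}$ (at the rate $\alpha$) consists of integers
$m\ge s$ and $r\ge0$ and a map $\Phi:\N^m\times\N^r\to\binom{[n]}{k}$ with the
following properties.
\begin{enumerate}
\item[(M1)] The profile of $\Phi(x,y)$ is a non-decreasing function of the
numbers $\min(k,S_z(x))$, $z\le m$, and of the indicator of $y\ne0$.
\item[(M2)] Let the coordinates of $(x,y)$ be independent and geometric, with
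rate $\beta$ for $x_{s+1},\ldots,x_m$ and rate $\alpha$ for all the others. Then
$(x,y)$ can be coupled with a uniformly random $A\in\binom{[n]}{k}$ so that
$\Phi(x,y)\preceq A$.
\item[(M3)] For $X\subseteq[m+k]$ and $Y\subseteq[r]$ let $\Phi[X,Y]=\Phi(x,y)$,
where $x$ lists the first $m$ runs of $X$ and $y$ is the indicator vector of $Y$.
If $X_0,\ldots,X_s$ are pairwise disjoint and $Y_0,\ldots,Y_s$ are pairwise
disjoint, then the sets $A_j=\Phi[X_j,Y_j]$ satisfy \eqref{hallcond}.
\end{enumerate}
\end{definition}

\subsection{A model for $n\ge 3tk$}

\begin{lemma}\label{model3}
If $n\ge3tk$ then $\binom{[n]}{k}$ has a model.
\end{lemma}

\begin{proof}
Take $m=sk$ and $r=0$. Let $\Phi(x)$ be the set whose profile is $\min(k,S_z(x))$
for $z\le m$ and $k$ for $z>m$. Property (M1) is clear.

Put $w=s/t$, so that $\theta=1-w/2$. By convexity in $w\in[0,1]$, and since
$c\ge3$,
\begin{equation}\label{numeric}
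c^{\theta-1}=c^{-w/2}\le1-w(1-c^{-1/2})\le1-w/c.
\end{equation}
Hence $c^\theta t\le(c-w)t=n/k-s$, and Observation \ref{ab} gives
$b\ge k/(n-sk)$. So (M2) follows from Lemma \ref{domination} with $M=m$ and
$b'=b$.

For (M3), note that $A_j$ consists of the first $u_j=\min(k,h_{X_j}(m))$ elements
of $X_j$, followed by the numbers $sk+u_j+1,\ldots,sk+k$. Fix $v$. If no $A_j$
has an element of the second kind in $[v]$, then the sets $A_j\cap[v]$ are
pairwise disjoint. If some $A_j$ has one, then $|A_j\cap[v]|\le v-sk$, and the
other sets have only $sk$ elements altogether. In both cases \eqref{hallcond}
holds.
\end{proof}

\subsection{A model for $n\ge(1+\varepsilon)tk$}

When $n$ is close to $tk$, Lemma \ref{domination} is useful only for a short
initial stretch of runs. Beyond this stretch we shall give every set its elements
at the fixed pace $1/t$. A random $k$-set rarely gets far ahead of this pace, and
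the rare exceptions are paid for by the coordinates $y$, which act as tokens: a
set holding a token receives all its remaining elements at once. Since there are
few tokens, room for their holders can be reserved in advance.

\begin{lemma}\label{model1}
For every $\varepsilon>0$ there is $C_0=C_0(\varepsilon)$ such that
$\binom{[n]}{k}$ has a model whenever $s,k\ge C_0$ and $n\ge(1+\varepsilon)tk$.
\end{lemma}

\begin{proof}
We may assume that $\varepsilon\le1$ and, by Lemma \ref{model3}, that $c\le3$.
Put $\delta=\varepsilon/30$ and
$$m=\lceil\delta tk\rceil,\quad \sigma=\lfloor\delta^2tk\rfloor,\quad
M=m+\sigma,\quad r=\lfloor\delta^2t/4\rfloor,\quad
K=\lfloor\delta^2k/8\rfloor.$$
Let $N=n-k+1-M$. If $C_0$ is large enough then
\begin{equation}\label{sizes}
m\ge2s,\qquad M\le2\delta tk,\qquad N\ge tk,\qquad (r+1)k+2tK\le\sigma,
\end{equation}
and also $r\ge\delta^2t/8$ and $K\ge\delta^2k/16$. Define
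$$\varphi_y(z)=\begin{cases}
0&\mbox{if }z\le M,\\
2K+\lfloor(z-M)/t\rfloor&\mbox{if }z>M\mbox{ and }y=0,\\
k&\mbox{if }z>M\mbox{ and }y\ne0,
\end{cases}$$
and let $\Phi(x,y)$ be the set with profile
$$\min\big(k,\ S_{\min(z,m)}(x)+\varphi_y(z)\big).$$
This function is non-decreasing in $z$, and it equals $k$ at $z=n-k+1$ because
$N\ge tk$. So $\Phi(x,y)\in\binom{[n]}{k}$. Property (M1) is clear.

\smallskip
{\em Proof of (M3).} The first $\min(k,h_{X_j}(m))$ elements of $A_j$ belong to
$X_j$. By Observation \ref{runs}(1), at most $\varphi_y(v)$ of its other elements
lie in $[v]$, where $y$ is the indicator vector of $Y_j$. For $v\le M$ the sets
$A_j\cap[v]$ are therefore pairwise disjoint. Let $v>M$. The $X_j$ have at most
$m+k$ elements altogether, and at most $r$ of the $Y_j$ are non-empty. So by
\eqref{sizes},
$$\sum_j|A_j\cap[v]|\le m+k+rk+t\left(2K+\frac{v-M}{t}\right)\le v.$$

\smallskip
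{\em Proof of (M2) for the first $M$ runs.} Let $b'=k/((1-2\delta)n)$. By
\eqref{sizes}, Lemma \ref{domination} applies to $M$ and $b'$. Let
$x'\in\N^M$ be the sequence that it couples with $A$. By Observation \ref{ab},
$$b\ge\frac kn\,c^{1-\theta}\ge\frac kn(1+\varepsilon)^{1/4}
\ge\frac kn(1+5\delta)\ge(1+2\delta)b'.$$
A geometric variable with parameter $p$ is distributed as $\sum_{j\ge1}j\Pi_j$,
where the $\Pi_j$ are independent Poisson variables with means $p^j/j$, as one
sees from the generating functions. We may therefore take $x_z=x'_z$ for $z\le s$
and $x_z=x'_z+\xi_z$ for $s<z\le m$, where the $\xi_z$ are independent of each
other and of $x'_1,\ldots,x'_m$, and are sums of the same form with means
$(b^j-b'^j)/j$. Since
$$(m-s)(b^j-b'^j)\ge(m-s)\cdot2\delta b'^j\ge\sigma b'^j
\qquad\mbox{for all }j\ge1,$$
the sum of the $\xi_z$ stochastically dominates $x'_{m+1}+\ldots+x'_M$. We couple
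the $\xi_z$ with $x'_{m+1},\ldots,x'_M$ accordingly. Then
\begin{equation}\label{head}
h_A(z)\le S_z(x')\le S_{\min(z,m)}(x)\qquad\mbox{for all }z\le M.
\end{equation}

\smallskip
{\em Proof of (M2) for the other runs.} Fix $x$ and the first $M$ runs of $A$,
and let $k'=k-h_A(M)$. Choose the remaining $N$ runs of $A$ afresh, uniformly
among the sequences in $\N^N$ with sum $k'$. By Observation \ref{runs}(2), $A$ is
still uniform. Let $R_u=h_A(M+u)-h_A(M)$. This is a beta-binomial variable, with
mean $k'u/N\le u/t$ and variance
$$k'\,\frac uN\Big(1-\frac uN\Big)\frac{N+k'}{N+1}\le k.$$
Call $A$ {\em early} if $R_u>2K+u/t$ for some $1\le u\le N$. Such a $u$ is
smaller than $tk$, so $(i-1)tK<u\le itK$ for some $1\le i\le\lceil k/K\rceil$.
For $u_i=\min(itK,N)$ we then have $R_{u_i}>(i+1)K\ge\E R_{u_i}+K$. By
Chebyshev's inequality, $A$ is early with probability at most
$$\lceil k/K\rceil\cdot k/K^2=O(\delta^{-6}/k).$$
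On the other hand $\alpha\ge k/n\ge1/(3t)$, so
$$\Pr(y\ne0)=1-e^{-r\alpha}\ge1-e^{-\delta^2/24}.$$
For large $C_0$ the second probability is the larger one, whatever values were
fixed. So we can choose $y$, with the correct distribution and independent of
$x$, in such a way that $y\ne0$ whenever $A$ is early. Then
$R_u\le\varphi_y(M+u)$ for all $u$, since $R_u$ is an integer and is at most $k$.
Together with \eqref{head} this shows that the profile of $\Phi(x,y)$ is at least
$h_A$, that is, $\Phi(x,y)\preceq A$.
\end{proof}

\section{Proof of Theorems \ref{main3} and \ref{main1}}

For Theorem \ref{main1} take $C=3C_0$, where $C_0\ge1$ is given by Lemma
\ref{model1}. Then every part satisfies either $n_i\ge3tk_i$, or $k_i\ge C_0$ and
$n_i\ge(1+\varepsilon)tk_i$. In both theorems $n_i\ge tk_i+s$ for all $i$.

Define $\alpha$ by $e^{-s\alpha}=1-d^*$, and let
$\beta=\alpha^\theta\lambda_0^{1-\theta}$. By the definition of $d^*$,
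inequality \eqref{admissible} holds for every part, with equality for at least
one of them. All factors in \eqref{admissible} are at least $1-1/t$, and so
$\alpha\le\lambda_0$. Thus the same $\alpha$ is admissible for all parts. By
Lemmas \ref{model3} and \ref{model1}, the $i$-th part has a model
$(m_i,r_i,\Phi_i)$ at this rate.

Suppose that $F_0,\ldots,F_s$ have density larger than $d^*$ and no rainbow
matching. By Lemma \ref{shifting} we can take them to be shifted. Let $I$ be the
set of all coordinates of all the models. Declare the coordinates
$x^i_{s+1},\ldots,x^i_{m_i}$ of each model slow, and all the others fast. For
$\omega=(x^i,y^i)_{i\le\ell}\in\N^I$ let $\Phi(\omega)$ be the edge of $\ck$ that
meets each $V_i$ in $\Phi_i(x^i,y^i)$, and put
$$G_j=\{\omega\in\N^I\mid\Phi(\omega)\notin F_j\}.$$

By (M1) and shiftedness, $G_j$ is closed downward. It is also $s$-led. Indeed, if
$z'\le s<z$, then all partial sums of $x^i+e_{z'}$ are at least those of
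$x^i+e_z$. So whenever the slow coordinate $x^i_z$ is pivotal, so are the $s$
fast coordinates $x^i_1,\ldots,x^i_s$.

Apply (M2) independently in all parts. This couples
$\omega\sim\pi_{\alpha,\beta}$ with a uniformly random $A\in\ck$ so that
$A\in F_j$ implies $\Phi(\omega)\in F_j$. Hence
$$\pi_{\alpha,\beta}(G_j)\le1-d(F_j)<e^{-s\alpha},$$
and Theorem \ref{tworates} gives
\begin{equation}\label{lifted}
\pi_{\lambda_0,\lambda_0}(G_j)<e^{-s\lambda_0}.
\end{equation}

Let $W$ be the disjoint union of the sets $[m_i+k_i]$ and $[r_i]$, $i\le\ell$. A
subset of $W$ is a sequence $(X^i,Y^i)_{i\le\ell}$. Put it in $\cu_j$ if the edge
meeting each $V_i$ in $\Phi_i[X^i,Y^i]$ belongs to $F_j$. By Observation
\ref{runs}(1), the numbers $\min(k_i,h_X(z))$, $z\le m_i$, depend only on
$X\cap[m_i+k_i]$. So (M1), Observation \ref{runs}(3) and \eqref{lifted} give
$$\mu_{1/t}(\cu_j)=1-\pi_{\lambda_0,\lambda_0}(G_j)>1-e^{-s\lambda_0}.$$

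By Lemma \ref{biased} the families $\cu_j$ have a rainbow matching. Let
$A_j\in F_j$ be the edges corresponding to its members. By (M3), the sets
$A_0\cap V_i,\ldots,A_s\cap V_i$ satisfy \eqref{hallcond} for every $i$. Applying
Observation \ref{hall} in each part, we get pairwise disjoint edges
$B_0,\ldots,B_s\in\ck$ with $B_j\cap V_i\preceq A_j\cap V_i$ for all $i$ and $j$.
Since $F_j$ is shifted, $B_j\in F_j$. This is a rainbow matching, contrary to our
assumption. \qed

\begin{remark}\label{withoutling}
For $n_i\ge(4s+2)k_i$, the conclusion of Corollary \ref{nonrainbow} does not
depend on Theorem \ref{ling}. Take $t=2s+1$ in Notation \ref{constants}. For
$\cu_0=\ldots=\cu_s$, Lemma \ref{biased} then follows from Theorem
\ref{frankl13}. In Lemma \ref{model3} we now have $c\ge2$, $w=s/t\le1/2$ and
$\theta=1-w$, and \eqref{numeric} is replaced by
$c^{-w}\le1-2w(1-c^{-1/2})\le1-w/c$. The rest of the proof of Theorem \ref{main3}
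is unchanged.
\end{remark}

\section{Further conjectures}\label{further}

In Lemma \ref{model1} the number $s$ has to be large, because a single token
already requires $k$ reserved places. For bounded $s\ge2$ we therefore obtain
only the factor $3$ of Theorem \ref{main3}. We expect that this is a limitation
of the method.

\begin{conjecture}
Theorem \ref{main1} holds without the assumption $s\ge C$.
\end{conjecture}

When some $n_i$ is very close to $(s+1)k_i$, a clique in $V_i$ can be denser than
every cover. Even then it may be that nothing is gained by involving more than
one part.

\begin{conjecture}\label{full}
If $n_i\ge(s+1)k_i$ for all $i$, then among the largest hypergraphs
$F\subseteq\ck$ with $\nu(F)\le s$ there is one for which the membership of an
edge depends only on its intersection with a single part.
\end{conjecture}

For $\ell=2$ and $k_2=1$ this, combined with the conjecture of Erd\H{o}s, is a
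conjecture of Frankl and Wang \cite{fw} on sums of sizes of overlapping families.
Another case is easy.

\begin{observation}
Conjecture \ref{full} is true if $k_1=\ldots=k_\ell$.
\end{observation}

\begin{proof}
Let $V_1$ be a smallest part, and choose independent uniformly random injections
$\iota_i:V_1\to V_i$, $i\le\ell$. If $\nu(F)\le s$, then the hypergraph
$\{A\in\binom{V_1}{k_1}\mid\bigcup_i\iota_i(A)\in F\}$ has no $s+1$ disjoint
edges, and its expected density is $d(F)$. Fix an outcome $F'$ of density at
least $d(F)$, and take all edges of $\ck$ whose intersection with $V_1$ belongs
to $F'$.
\end{proof}

\end{document}
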